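\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\sH}{{\mathcal{H}}}
\newcommand{\sO}{{\mathcal{O}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\title{Levi-degenerate submanifolds with real analytic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a compact smooth CR submanifold of a Stein manifold, of any
codimension, whose Levi kernel has constant complex dimension at least 2. We
prove that if the boundary of $H$ is real analytic, then $H$ is real analytic
and extends past its boundary. No condition is placed on the CR singularities
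of the boundary. The boundary determines $H$ up to finitely many choices, and
uniquely if $H$ is Levi-flat. For Levi-flat hypersurfaces this removes the
convexity hypothesis from a theorem of Lebl and extends its conclusion across
the CR singular points. The result fails for a one dimensional kernel and for
every finite degree of smoothness. For $C^2$ Levi-flat hypersurfaces we prove
uniqueness, and interior analyticity outside finitely many leaves.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

Let $X$ be a Stein manifold of dimension $N$, and let $H \subset X$ be a compact
smooth CR submanifold with real analytic boundary $M$. Degeneracy of the Levi
form of $H$ is a nonlinear differential equation, so it is natural to ask:
\emph{Must a Levi-degenerate $H$ be real analytic, does it extend past $M$, and
is it determined by $M$?}

Lebl \cite{Lebl} studied this question for Levi-flat hypersurfaces when
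$N \geq 3$. He proved that $H \setminus M$ is real analytic and $H$ is unique,
provided the set $S$ of CR singular points of $M$ is $\sO(X)$-convex. Extension
past the CR points of $M$ was shown in \cite{Lebl:ext}. Extension past $S$ was
left open in \cite{Lebl}, except for real algebraic $M$.

Later work has concentrated on constructing $H$ when the CR singularities are
nondegenerate. Dolbeault, Tomassini and Zaitsev \cite{DTZ} found possibly
singular solutions when they are elliptic. Huang and Yin \cite{HY} and Fang and
Huang \cite{FH} flattened $M$ near a nondegenerate CR singular point with an
elliptic direction. Lebl, Noell and Ravisankar \cite{LNR} treated CR images of
hypersurfaces in $\C^{N-1} \times \R$. Fang, Huang, Yin and Zhou \cite{FHYZ}
obtained a unique solution, real analytic up to the boundary, when $M$ is
nonminimal at its CR points, lies in a strongly pseudoconvex boundary, and has
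exactly two CR singular points, both elliptic. We do not consider existence.
Our results allow arbitrary CR singularities, arbitrary codimension, and a
nonzero Levi form.

We use the following terminology. Submanifolds are embedded and of pure
dimension, but need not be connected. Write $H^o = H \setminus M$ and
$T^c_pH = T_pH \cap J T_pH$. We call $H$ a \emph{CR submanifold} if
$\dim T^c_pH$ is constant on $H$, boundary included. The \emph{Levi kernel}
$E_p \subset T^c_pH$ is the kernel of the form
$(v,v') \mapsto [v,v'] \bmod T^cH$ on $T^c_pH$. It is a complex subspace, and
its complex dimension is the \emph{Levi nullity}. Thus $H$ is \emph{Levi-flat}
when $E = T^cH$. We say $H$ is \emph{real analytic at} $p \in H$ if a
neighbourhood of $p$ in $H$ lies in a real analytic submanifold without
boundary of the same dimension. For $p \in M$ this includes extension past $M$.

\begin{thm} \label{mainthm}
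Let $X$ be a Stein manifold and $H \subset X$ a compact $C^\infty$ CR
submanifold with boundary, of constant Levi nullity $n \geq 2$. Suppose that
$M = \partial H$ is real analytic. Then $H$ is contained in a real analytic
submanifold without boundary of the same dimension.

Only finitely many such submanifolds $H$ have boundary $M$. If one of them is
Levi-flat, then it is the only one.
\end{thm}

A Levi-flat hypersurface has nullity $N-1$, so we obtain the following.

\begin{cor} \label{flatcor}
Let $X$ be a Stein manifold of dimension $N \geq 3$. A compact $C^\infty$
Levi-flat hypersurface $H \subset X$ with real analytic boundary is contained
in a real analytic Levi-flat hypersurface without boundary, and $H$ is uniquely
determined by its boundary.
\end{cor}

Polynomial convexity can then also be dropped from the algebraic result
\cite[Theorem 1.2]{Lebl}, where it serves only to make $H^o$ real analytic.

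Theorem \ref{mainthm} can be read as a regularity theorem for equations of
Monge--Amp\`ere type. A hypersurface $\{\rho = 0\}$ has Levi nullity $n$ exactly
when the bordered complex Hessian of $\rho$ has rank $N+1-n$ on it. The theorem
covers every constant rank from $2$ to $N-1$, rank $2$ being the Levi-flat
equation. It also applies to the ordinary complex Hessian.

\begin{cor} \label{macor}
Let $\Omega$ be a relatively compact domain with real analytic boundary in a
Stein manifold of dimension $N$. Suppose $u \in C^\infty(\overline{\Omega},\R)$
has real analytic boundary values, and $\partial\bar\partial u$ has constant
rank at most $N-2$ on $\overline{\Omega}$. Then $u$ extends real analytically
to a neighbourhood of $\overline{\Omega}$.
\end{cor}

To see this, apply Theorem \ref{mainthm} to the hypersurface
$\{\log \abs{w} = u(z)\}$ in $\overline{\Omega} \times \C$, whose Levi form is
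$\partial\bar\partial u$ up to a factor.

The hypotheses of Corollary \ref{flatcor} are sharp. Analyticity fails for
$N = 2$, even when $M$ is totally real and real algebraic (Example
\ref{ex:dimtwo}); for earlier discussion of this dimension see the appendix of
\cite{Bedford}. It fails without the Stein hypothesis (Example
\ref{ex:nonstein}). It also fails if $C^\infty$ is replaced by any $C^k$
(Example \ref{ex:finite}), but then only along finitely many leaves.

\begin{thm} \label{ctwothm}
Let $X$ be a Stein manifold of dimension $N \geq 3$, and $H \subset X$ a compact
$C^2$ Levi-flat hypersurface with real analytic boundary $M$. Then $H$ is the
only such hypersurface with boundary $M$, and $H^o$ is real analytic outside
finitely many leaves of its Levi foliation. There are no exceptional leaves if
$H^o$ is $C^\infty$, or if the CR singular set of $M$ has dimension at most
$2N-4$.
\end{thm}

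We do not know whether Theorem \ref{mainthm} holds when the nullity is at least
2 but not constant.

In \S\ref{section:conv} we prove two convergence lemmas. In
\S\ref{section:leaves} we study propagation along the leaves of $E$. Theorem
\ref{mainthm} is proved in \S\ref{section:reg} and Theorem \ref{ctwothm} in
\S\ref{section:finite}. In \S\ref{section:sing} we allow $H$ to be singular,
and \S\ref{section:examples} contains the examples.

\section{Two convergence lemmas} \label{section:conv}

The first lemma takes the place of the Cauchy--Kovalevskaya theorem at points
where the boundary is characteristic. The estimate is of the kind used for
composite power series; see \cite{MT,CC}. We write $e_j$ for the standard basis
vectors.

\begin{lemma} \label{lemma:div}
Let $\delta \in \C\{x\}$, $x \in \C^m$, be nonzero, and let $V_1,\ldots,V_n$ be
vector fields with coefficients in $\C\{x\}$. Suppose the formal series
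$c_\alpha \in \C[[x]]$, $\alpha \in \mathbb{N}_0^n$, satisfy
\begin{equation} \label{eq:rec}
\delta\, c_{\alpha+e_j} = V_j c_\alpha \qquad \text{for all $\alpha$ and $j$},
\end{equation}
and $c_0$ converges. Then all $c_\alpha$ converge on one polydisc, on which
$\abs{c_\alpha} \leq C^{\abs{\alpha}+1} \alpha!$ for some constant $C$.
\end{lemma}

\begin{proof}
After a linear change of variables and division by a unit, $\delta$ is a
Weierstrass polynomial in $x_1$. Put $P_s = \{\abs{x_1} < sr,\ \abs{x'} < sr'\}$
for $1 \leq s \leq 2$, and let $\norm{\cdot}_s$ be the supremum norm on $P_s$.
Choose $r, r'$ so that $\delta$, $V_j$, $c_0$ are holomorphic near
$\overline{P_2}$, and the roots of $\delta(\cdot,x')$ lie in
$\abs{x_1} \leq r/2$ for $\abs{x'} \leq 2r'$.

Let $f$ be holomorphic on $P_2$ and formally divisible by $\delta$. The
remainder in its Weierstrass division on $P_2$ is zero, by uniqueness of formal
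division. Hence $f/\delta$ is holomorphic on $P_2$. The maximum principle in
$x_1$ gives $\norm{f/\delta}_s \leq C_1 \norm{f}_s$, with $C_1$ independent of
$f$ and $s$. By induction every $c_\alpha$ is holomorphic on $P_2$, and the
Cauchy estimates give
\[
\norm{c_{\alpha+e_j}}_{s-\eta} \leq C_2\, \eta^{-1} \norm{c_\alpha}_s
\qquad (1 \leq s-\eta < s \leq 2).
\]
Taking $k = \abs{\alpha}$ steps of size $\eta = 1/k$, we get
$\norm{c_\alpha}_1 \leq (C_2 k)^k \norm{c_0}_2$. Finally,
$k^k \leq e^k k! \leq (en)^k \alpha!$.
\end{proof}

A known theorem follows at once.

\begin{cor}[Gabrielov \cite{Gab}, Eakin and Harris \cite{EH}] \label{cor:eh}
Let $\Phi \colon (\R^m,0) \to (\R^n,0)$ be real analytic of generic rank $n$. If
$f$ is a formal power series and $f \circ \Phi$ converges, then $f$ converges.
\end{cor}

\begin{proof}
The series $c_\alpha = (\partial^\alpha f) \circ \Phi$ satisfy
$\partial_i c_\alpha = \sum_j (\partial_i \Phi_j) c_{\alpha+e_j}$. Cramer's rule
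gives \eqref{eq:rec}, and $c_\alpha(0) = \partial^\alpha f(0)$.
\end{proof}

The second lemma is a form of Bernstein's theorem on separate analyticity; see
\cite{Siciak}. Let $\Delta_R \subset \C^n$ be the polydisc of radius $R$ about
$0$.

\begin{lemma} \label{lemma:bern}
Let $I$ be a neighbourhood of $0$ in $\R^d$, or let $d=1$ and
$I = [0,\epsilon)$. Suppose $\psi(z,t)$ is bounded on $\Delta_R \times I$ and
holomorphic in $z$, and agrees near $(0,0)$ with a holomorphic function of
$(z,t)$. Then for each $R' < R$ that function extends holomorphically to
$\Delta_{R'} \times W$, for a neighbourhood $W$ of $0$ in $\C^d$, and agrees
with $\psi$ on $\Delta_{R'} \times (W \cap I)$.
\end{lemma}

\begin{proof}
Write $\psi = \sum \psi_\alpha(t) z^\alpha$. The $\psi_\alpha$ extend to a fixed
complex ball about $0$, where $\abs{\psi_\alpha} \leq C r^{-\abs{\alpha}}$ for
some $0< r < R$. On $I$ we have $\abs{\psi_\alpha} \leq C R^{-\abs{\alpha}}$.
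Apply the two constants theorem, in a slit disc if $I = [0,\epsilon)$, and
otherwise in a half disc on the complex line through $\Re t$ with direction
$\Im t$. It gives
\[
\abs{\psi_\alpha(t)} \leq C \bigl(r^{\theta(t)} R^{1-\theta(t)}\bigr)^{-\abs{\alpha}},
\]
where $\theta(t)$ is independent of $\alpha$ and tends to $0$ as $t \to 0$. So
the series converges uniformly on $\Delta_{R'} \times W$ for small $W$.
\end{proof}

\section{Propagation along the leaves} \label{section:leaves}

In this section $H$ is either a $C^\infty$ CR submanifold of constant Levi
nullity $n \geq 1$, or a $C^2$ Levi-flat hypersurface, with boundary $M$. In
both cases $E$ is a $J$-invariant involutive bundle of class at least $C^1$. Its
leaves in $H^o$ are complex manifolds of dimension $n$; see \cite{Freeman}. Put
\[
B = \{p \in H \mid H \text{ is not real analytic at } p\}, \qquad
M^* = \{q \in M \mid E_q \not\subset T_qM\}.
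\]
The set $B$ is closed in $H$ and $M^*$ is open in $M$. If $M$ contains no germ
of a complex curve, then $M^*$ is dense, for otherwise $E$ would foliate an
open subset of $M$. By Diederich and Fornaess \cite{DF} and the embedding
theorem, a compact real analytic subvariety of a Stein manifold contains no
such germ.

Near $p \in H$ we use coordinates $(z,w) \in \C^n \times \C^{N-n}$ centered at
$p$, with $E_p = \{w = 0\}$. For $\xi \in \C^n$ let $Z_\xi$ be the section of
$E$ with $dz(Z_\xi) = \xi$. These fields commute, since their brackets lie in
$E$ and are annihilated by $dz$. Also $Z_{i\xi} = JZ_\xi$. If $p \in M$, extend
$H$ to a manifold $\tilde{H}$ without boundary, of the same smoothness, and
extend the $Z_\xi$ to $\tilde{H}$, real linearly in $\xi$. Let $\varphi_\xi$ be
the time one map of $Z_\xi$. A \emph{trajectory} is an integral curve of some
$Z_\xi$. A trajectory in $H^o$ is the lift of a line segment to a leaf, so it
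is a real analytic curve.

The first lemma is in the spirit of the propagation theorem of Hanges and
Treves \cite{HT}.

\begin{lemma} \label{lemma:interior}
The set $B \cap H^o$ is a union of leaves of $H^o$.
\end{lemma}

\begin{proof}
Let $p \in H^o$. Take a $C^1$ foliation chart $(z,t) \mapsto (z,\psi(z,t))$,
with $z \in \Delta_{3R}$, $t \in \R^d$ small, $\psi$ bounded and holomorphic in
$z$, and $\psi(0,0) = 0$. Suppose $H$ is real analytic at $(z_1,\psi(z_1,0))$
for some $z_1 \in \Delta_R$. Near that point $E$ and the transversal
$H \cap \{z = z_1\}$ are real analytic. Reparametrize $t$ so that
$\psi(z_1,t)$ is real analytic. Then
$(z,\psi(z,t)) = \varphi_{z-z_1}(z_1,\psi(z_1,t))$ is real analytic near
$(z_1,0)$. By Lemma \ref{lemma:bern}, applied on $z_1 + \Delta_{2R}$, it is real
analytic near $(0,0)$, and so $p \notin B$. Thus $B$ meets each leaf in a set
that is open and closed in the leaf.
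\end{proof}

At the boundary the leaves may be tangent to $M$. The next lemma deals with
this.

\begin{lemma} \label{lemma:flow}
Let $U$ be a small neighbourhood of $p \in M$, and let $K$ be the closure in $U$
of an open subset of $H^o \cap U$. Suppose that $K \cap M^* = \emptyset$, and
that every trajectory in $H^o \cap U$ that starts in $K$ stays in $K$. If
$p \in K$, then $\xi \mapsto \varphi_\xi(p)$ is a holomorphic embedding of a
small ball into $K$. No point of its image is interior to $K$ in $\tilde{H}$.
\end{lemma}

\begin{proof}
Fix $\xi$, and apply Sard's theorem to the map
$(q,s) \mapsto \varphi_{s\xi}(q)$ from an open subset of $M \times \R$ to
$\tilde{H}$. For a dense set of starting points, the trajectory of $Z_\xi$
meets $M$ only transversally, hence only in $M^*$. Take such a starting point in
$K \cap H^o$. The first point where its trajectory meets $M$ would lie in
$K \cap M^*$. So the trajectory never meets $M$ while in $U$, and stays in $K$.
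By density, $K$ is invariant under all the local flows. As $p$ is not interior
to $K$ in $\tilde{H}$, neither is $\varphi_\xi(p)$.

Let $v(s)$ be the derivative of $\varphi_{s\xi}(p)$ with respect to $\xi$ in the
direction $\eta$. It solves $v' = DZ_\xi \, v + Z_\eta$ with $v(0) = 0$. So does
$sZ_\eta(\varphi_{s\xi}(p))$, because $[Z_\xi,Z_\eta] = 0$ on $H$ and the
trajectory lies in $K \subset H$. Hence the differential of
$\xi \mapsto \varphi_\xi(p)$ is $\eta \mapsto Z_\eta$, which is complex linear
and injective.
\end{proof}

We also need a standard form of the maximum principle. Here $\hat{A}$ is the
$\sO(X)$-convex hull of $A$.

\begin{lemma} \label{lemma:max}
Let $A \subset K$ be compact subsets of a Stein manifold $X$, and let
$n \geq 1$. Suppose each point of $K \setminus A$ lies on a germ of an
$n$-dimensional complex analytic set contained in $K$. Then
$K \subset \hat{A}$, and in particular $K$ is empty if $A$ is. If $A$ has zero
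$(2n-1)$-dimensional Hausdorff measure, then $K = A$.
\end{lemma}

\begin{proof}
Embed $X$ in $\C^m$. If $f \in \sO(X)$ and $\max_K \abs{f} > \sup_A \abs{f}$,
then $\abs{f(x)}^2 + \epsilon \norm{x}^2$ attains its maximum on $K$ outside
$A$ for small $\epsilon > 0$. A strictly plurisubharmonic function has no local
maximum on a complex curve, so this is impossible.

For the last claim suppose $p \in K \setminus A$. By \cite[Lemma 2]{Shiffman}
there is an affine subspace $\Pi$ through $p$, of complex codimension $n-1$,
such that $A \cap \Pi$ has zero length. Such a set is polynomially convex
\cite[\S 1.6]{Stout}. The first part, applied to $K \cap \Pi$ with $n=1$, gives
the contradiction $p \in A$.
\end{proof}

\section{Real analytic regularity} \label{section:reg}

The regularity in Theorem \ref{mainthm} comes from a local statement, valid in
any complex manifold.

\begin{thm} \label{localthm}
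Let $H$ be a $C^\infty$ CR submanifold with boundary, of constant Levi nullity
$n \geq 1$. Suppose $M = \partial H$ is real analytic and contains no germ of a
complex curve. If $n = 1$, suppose also that $q \mapsto T_qH$ is real analytic
on $M$. Then every point of $B$ lies on a germ of an $n$-dimensional complex
submanifold contained in $B$.
\end{thm}

We first show that the extra hypothesis is automatic when $n \geq 2$. We use
Malgrange's theorem \cite[VI, Proposition 3.11]{Malgrange}: a $C^\infty$
submanifold of a real analytic subvariety of the same dimension is real
analytic. It was applied in a similar way at CR points in \cite{Lebl:ext}.

Let $\rho = (\rho_1,\ldots,\rho_k)$ be a local real analytic defining map of
$M$, and put $d^c\rho = d\rho \circ J$. Let $\beta$ be the restriction of
$dd^c\rho$ to $T^c_qM$. It takes values in $\R^k$, and $\beta(v,Jv')$ is
symmetric in $v,v'$. Let $\Lambda_q$ be the set of lines $\ell \subset \R^k$ for
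which there is $v \in T^c_qM$ with
\[
\beta(v,Jv) \neq 0 \qquad \text{and} \qquad \beta(v,T^c_qM) \subset \ell .
\]
This set does not depend on $H$. The space $T_qH$ is determined by the line
$\lambda(q) = d\rho(T_qH)$.

\begin{lemma} \label{lemma:tangent}
Let $H$ be as in Theorem \ref{localthm}, with $n \geq 2$. Each $\Lambda_q$ has at
most $\dim M$ elements, and $\lambda(q) \in \Lambda_q$ on a dense open subset of
$M$. If $H$ is Levi-flat, then $\Lambda_q = \{\lambda(q)\}$ on that subset. The
map $q \mapsto T_qH$ is real analytic on $M$.
\end{lemma}

\begin{proof}
Let $\ell_i \in \Lambda_q$ be distinct, with corresponding vectors $v_i$. For
$i \neq j$,
\[
\beta(v_i,Jv_j) = \beta(v_j,Jv_i) \in \ell_i \cap \ell_j = \{0\}.
\]
As $\beta(v_i,Jv_i) \neq 0$, the $v_i$ are linearly independent over $\R$. This
bounds the size of $\Lambda_q$.

Over $M^*$, the space $T^cM$ is a complex hyperplane in $T^cH$, and
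$E' = E \cap T^cM$ is a complex bundle of rank $n-1 \geq 1$. If $v$ is a section
of $E'$ and $v'$ a section of $T^cM$, then $[v,v']$ lies in $T^cH$, so
\begin{equation} \label{eq:beta}
\beta(v,v') = -d\rho(J[v,v']) \in \lambda .
\end{equation}
Suppose $\beta(v,Jv) = 0$ for all $v \in E'$ over some open set. By
polarization $\beta$ vanishes on $E'$, and \eqref{eq:beta} gives
$[E',E'] \subset E \cap T^cM = E'$. The leaves of $E'$ are then complex
submanifolds of $M$, which is excluded. Hence $\lambda(q) \in \Lambda_q$ on a
dense open subset of $M^*$. If $H$ is Levi-flat then $E' = T^cM$, and
\eqref{eq:beta} shows that no other line belongs to $\Lambda_q$.

The set $\Gamma = \{(q,\ell) \mid \ell \in \Lambda_q\}$ is defined by conditions
polynomial in $\ell,v,v'$ and analytic in $q$, with quantifiers only on $v,v'$.
By {\L}ojasiewicz's version of the Tarski--Seidenberg theorem it is
semianalytic; see \cite[\S 2]{BM}. Its fibers over $M$ are finite, so its closure
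lies locally in a real analytic subvariety of dimension $\dim M$. This closure
contains the graph of the smooth map $\lambda$. By Malgrange's theorem
$\lambda$ is real analytic.
\end{proof}

Next we build a candidate for the extension at an arbitrary boundary point.

\begin{lemma} \label{lemma:candidate}
Let $H$ be as in Theorem \ref{localthm} and $p \in M$. There is a real analytic
submanifold $\sH$ through $p$, with $\dim \sH = \dim H$, that contains a
neighbourhood in $H$ of every point of $M^*$ near $p$. The germ $(\sH,p)$ depends
only on $M$ and $TH|_M$, and it contains an $n$-dimensional complex submanifold
through $p$.
\end{lemma}

\begin{proof}
By hypothesis or by Lemma \ref{lemma:tangent}, $TH$ is real analytic along $M$,
and hence so is $T^cH$. Choose a frame $\theta^1,\ldots,\theta^s$ of the
annihilator of $T^cH$ in $T^*H$ that is real analytic along $M$. Put
$G = T^cH \cap TM$. Over $M^*$ we have $TH = TM + E$ and $T^cH = G + E$. So a
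vector $v \in G$ lies in $E$ exactly when $d\theta^i(v,G) = 0$ for all $i$. That
is, over $M^*$ the space $E \cap TM$ is defined by
\begin{equation} \label{eq:char}
\theta^i(v) = 0, \qquad
(\iota_v d\theta^i) \wedge \theta^1 \wedge \cdots \wedge \theta^s = 0
\qquad (i = 1,\ldots,s),
\end{equation}
where all forms are pulled back to $M$. This linear system has real analytic
coefficients on a full neighbourhood of $p$ in $M$. By Cramer's rule there are
real analytic vector fields $Y_1,\ldots,Y_{2n-1}$ on this neighbourhood that span
$E \cap TM$ on a dense open set. By continuity they are sections of $E$. A real
hyperplane in $\C^n$ spans $\C^n$ over $\C$, so after renumbering,
\[
\delta = \det (Y_i z_j)_{i,j=1}^n \not\equiv 0 .
\]

Put $L_j = \frac12 (Z_{e_j} - iZ_{ie_j})$ and $c_\alpha = L^\alpha w$. The
$c_\alpha$ are smooth $\C^{N-n}$-valued functions on $H$. The $L_j$ and
$\bar{L}_j$ all commute, and $\bar{L}_j w = 0$, so $\bar{L}_j c_\alpha = 0$.
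Therefore
\begin{equation} \label{eq:jets}
Y c_\alpha = \sum_{j=1}^n (Yz_j)\, c_{\alpha+e_j}
\qquad \text{for every $Y \in E$}.
\end{equation}
Take $Y = Y_1,\ldots,Y_n$ and solve. We find that \eqref{eq:rec} holds on $M$,
where the $V_j$ are combinations of the $Y_i$ with real analytic coefficients.
Apply Lemma \ref{lemma:div} to the Taylor series of the $c_\alpha|_M$ at $p$. The
sums of these series also satisfy \eqref{eq:rec}, so by induction they equal the
$c_\alpha|_M$ on a fixed neighbourhood of $p$. Hence
\[
\Psi(\xi,q) = \sum_\alpha c_\alpha(q) \frac{\xi^\alpha}{\alpha!}, \qquad
\Phi(\xi,q) = \bigl(z(q)+\xi, \Psi(\xi,q)\bigr)
\]
are real analytic near $(0,p)$ in $\C^n \times M$, and holomorphic in $\xi$.

Let $q \in M^*$ be near $p$, and suppose $Z_\eta$ points into $H$ at $q$. We
claim that
\begin{equation} \label{eq:agree}
\varphi_{t\eta}(q) = \Phi(t\eta,q) \qquad \text{for small $t \geq 0$}.
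\end{equation}
Let $\Sigma$ be a small leaf of the involutive bundle $E \cap TM$ through $q$.
Flowing $\Sigma$ along $Z_\eta$ gives an integral manifold of $E$ with boundary
$\Sigma$. It is a graph $w = \psi(z)$, where $\psi$ is holomorphic on one side of
the real hypersurface $z(\Sigma)$ and smooth up to it. By \eqref{eq:jets}, for
fixed $\zeta$ the function $q' \mapsto \Psi(\zeta - z(q'),q')$ is constant on
$\Sigma$. Evaluating it at $q$ and at the point with $z(q') = \zeta$ gives
$\psi(\zeta) = \Psi(\zeta - z(q),q)$ for $\zeta \in z(\Sigma)$. Boundary
uniqueness for holomorphic functions proves \eqref{eq:agree}. Both sides are real
analytic in $t>0$ while the trajectory remains in $H^o$, so the range of $t$ is
locally uniform in $(\eta,q)$.

Thus $\Phi$ maps an open set with $(0,q)$ in its closure into $H$, and the image
of $\Phi$ contains a neighbourhood of $q$ in $H$. The image of $d\Phi(0,q)$ is
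$E_q + T_qM = T_qH$.

Write $\tilde{H}$ as a graph $y = h(x)$ over $T_pH$ in real linear coordinates,
and write $\Phi = (\Phi_x,\Phi_y)$. As $M^*$ is dense, $\Phi_y - h \circ \Phi_x$
vanishes on open sets that accumulate at $(0,p)$, so its Taylor series there is
zero. The map $\Phi_x$ has generic rank $\dim H$. By Corollary \ref{cor:eh} the
Taylor series of $h$ at $0$ converges to some $h^*$, and
$\Phi_y = h^* \circ \Phi_x$ near $(0,p)$. Then $\sH = \{y = h^*(x)\}$ contains the
image of $\Phi$, including the complex submanifold $\xi \mapsto \Phi(\xi,p)$.

Finally, $TH|_M$ determines $E|_M$ by \eqref{eq:char} and continuity. It then
determines the $c_\alpha|_M$ by \eqref{eq:rec}, hence $\Phi$, and hence $h^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{localthm}]
Interior points are covered by Lemma \ref{lemma:interior}. Let $p \in B \cap M$.
In a small neighbourhood $U$ of $p$, let $f$ be the restriction of $y - h^*(x)$ to
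$H$, and let $K$ be the closure of $\{f \neq 0\}$. Then $p \in K$. By Lemma
\ref{lemma:candidate}, $K \cap M^* = \emptyset$ and $f = 0$ on $M$. The function
$f$ is real analytic along trajectories in $H^o$. So those that start where
$f \neq 0$ stay in $K$, and by continuity so do those that start in $K$. Lemma
\ref{lemma:flow} gives a complex submanifold through $p$ contained in $K$.

Let $q$ be a point of this submanifold. Then $f$ vanishes on open subsets of $H$
arbitrarily close to $q$. For $q \in M$ this holds because $M^*$ is dense, and
for $q \in H^o$ because $q$ is not interior to $K$. If $H$ were real analytic at
$q$, then $f$ would vanish near $q$, contradicting $q \in K$. Hence $q \in B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The compact manifold $M$ contains no complex curve, and $B$ is compact. By
Theorem \ref{localthm} and Lemma \ref{lemma:max}, $B$ is empty. The local
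extensions of $H$ are unique as germs, so after shrinking they fit together near
the compact set $H$.

Let $H'$ be another submanifold as in the theorem with boundary $M$, and suppose
$TH' = TH$ along $M$. We show that $H' = H$. Let $K$ be the union of those
components of $H$ or $H'$ that are not components of both. Let
$p \in K \cap M$, and let $H_1$ and $H_1'$ be the components through $p$. Near $p$,
each is one of the two halves into which $M$ divides the manifold $\sH$ of Lemma
\ref{lemma:candidate}. Their interiors are connected real analytic manifolds,
closed in $X \setminus M$. So if the halves were the same we would have
$H_1 = H_1'$ and $p \notin K$. The halves are therefore opposite, and $K$ contains
the germ $(\sH,p)$. Thus every point of $K$ lies on a complex curve in $K$, and $K$
is empty by Lemma \ref{lemma:max}.

On a component of $M$, two distinct real analytic choices of $TH|_M$ differ on a
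dense open set. By Lemma \ref{lemma:tangent} there are at most $\dim M$ choices
on each component, and only one if some $H$ is Levi-flat.
\end{proof}

The same proof shows that for $n = 1$ the first conclusion of Theorem
\ref{mainthm} holds if and only if $TH|_M$ is real analytic.

\section{Hypersurfaces of finite smoothness} \label{section:finite}

Let $H$ and $M$ be as in Theorem \ref{ctwothm}, and put $n = N-1$. The CR singular
set $S = M \setminus M^*$ is a real analytic subvariety of dimension at most
$2n-1$. As $M$ contains no complex curve, \cite[Lemmas 3.2 and 3.3]{Lebl} give
the following.
\begin{itemize}
\item[(a)] Near each point of $M^*$, the manifold $M$ lies in a unique real
analytic Levi-flat hypersurface, and this hypersurface contains $H$.
\end{itemize}
The identity theorem in a foliation chart gives a second fact.
\begin{itemize}
\item[(b)] If a connected complex hypersurface is disjoint from $M$ and has an
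open piece in $H$, then it lies in $H$.
\end{itemize}

\begin{proof}[Proof of the uniqueness in Theorem \ref{ctwothm}]
Let $H'$ be a second such hypersurface. Let $K_1$ and $K_2$ be the closures of
$H \setminus H'$ and $H' \setminus H$. By (b), applied to $H'$, the set
$K_1 \cap H^o$ is a union of leaves.

Let $p \in K_1 \cap M$. By (a) and continuity, $H$ and $H'$ have the same tangent
plane at $p$. Each is a graph over one side of the projection of $M$ to this
plane, and the graphing functions have the same 2-jets along $M$. If the sides
are opposite, then near $p$ the set $H \cup H'$ is a $C^2$ Levi-flat hypersurface
without boundary, contained in $K_1 \cup K_2$. If the sides are the same, then
$K_1$ misses $M^*$ near $p$ by (a), and Lemma \ref{lemma:flow} applies to $K_1$.
Either way $p$ lies on a complex hypersurface in $K_1 \cup K_2$. By symmetry and
Lemma \ref{lemma:max}, $K_1 \cup K_2$ is empty.
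\end{proof}

For regularity we need to describe $M$ along the top dimensional part of $S$.

\begin{lemma} \label{lemma:normal}
There is a compact subanalytic set $A \subset S$ of dimension at most $2n-2$ with
the following properties. The set $S \setminus A$ is a $(2n-1)$-dimensional
manifold with finitely many components. Near each of its points, in suitable
coordinates $(z,w) \in \C^n \times \C$,
\[
M = \{w = F(z,\tau(z))\}, \qquad S = M \cap \{\tau = 0\}, \qquad
F(z,s) = s^m \bigl(1 + O(s)\bigr).
\]
Here $m \geq 2$, $F$ is holomorphic, and $\tau$ is real valued and real analytic,
with $\tau(0) = 0$ and $d\tau(0) \neq 0$.
\end{lemma}

\begin{proof}
Near a point of $S$ write $M$ as $w = g(z)$, with $g$ real analytic, and use $z$
as a coordinate on $M$. Then $S = \{\bar\partial g = 0\}$. Over $M^*$ the $(0,1)$
vectors of $M$ are spanned by the fields
$g_{\bar{z}_j} \partial_{\bar{z}_k} - g_{\bar{z}_k} \partial_{\bar{z}_j}$. Their real
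and imaginary parts, together with the brackets of these, lie in the involutive
corank one bundle $T^cH \cap TM$. They span it on a dense open set, since $T^cM$
is not involutive on any open set. So this bundle is annihilated by a real
analytic 1-form $\omega \not\equiv 0$, defined also across $S$, and
$\omega \wedge d\omega = 0$. After removing the common factor of its
coefficients, the zero set of $\omega$ has dimension at most $2n-2$.

Cover $S$ by finitely many compact semianalytic sets, each inside such a chart.
Take a finite subanalytic stratification of $S$ compatible with these sets, with
the zeros of $\omega$, and with the order of vanishing of $\bar\partial g$. Let
$A$ be the union of the strata of dimension at most $2n-2$.

Near $p \in S \setminus A$ we have $\omega \neq 0$, so $\omega$ has a real
analytic first integral $\tau$ with $\tau(p) = 0$ and $d\tau \neq 0$. As $\tau$ is
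CR on $M^*$, we have $\bar\partial g \wedge \bar\partial \tau = 0$. Thus $g$ is a
real analytic CR function on the generic submanifold
$\{(z,\tau(z))\} \subset \C^{n+1}$, and $g = F(z,\tau)$ with $F$ holomorphic. Since
$\bar\partial g = F_s \bar\partial\tau$, the set $S$ is given by
$F_s(z,\tau(z)) = 0$.

Suppose $\tau$ is not constant on $S$. Then for some $s_0$ with
$F_s(\cdot,s_0) \not\equiv 0$, the set $S \cap \{\tau = s_0\}$ contains a manifold
of dimension $2n-2$. This manifold contains an open piece of the complex
hypersurface $\{F_s(\cdot,s_0) = 0\} \subset \C^n$. The graph of $F(\cdot,s_0)$ over
that piece is a complex submanifold of $M$, which is impossible.

Hence $S = \{\tau = 0\}$ and $F_s(z,0) \equiv 0$. Write
$F = F(z,0) + s^m Q(z,s)$ with $m \geq 2$ and $Q(z,0) \not\equiv 0$. At a point of
$S$, the order of $\bar\partial g$ is $m-1$ exactly when $Q(z,0) \neq 0$. This
holds on a dense subset of $S$, and the order is constant near $p$ on $S$. So
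$Q(z,0) \neq 0$ near $p$, and we replace $w$ by $(w - F(z,0))/Q(z,0)$.
\end{proof}

\begin{proof}[Proof of the regularity in Theorem \ref{ctwothm}]
Let $q \in H^o$ lie on the plaque $t=0$ of a foliation chart $w = \psi(z,t)$. Call
$q$ \emph{tame on the side $t \geq 0$} if there is a homeomorphism
$s \mapsto t(s)$ between intervals $[0,\epsilon)$ and $[0,\epsilon')$ such that
$\psi(z,t(s))$ agrees near $(z(q),0)$ with a holomorphic function of $(z,s)$. This
does not depend on the chart. Call $q$ \emph{tame} if it is tame on both sides.

By Lemma \ref{lemma:bern}, tameness on a side propagates along the plaque. It
also implies that $H$ is real analytic along the plaques with small $t > 0$.
Indeed $\partial_s \psi(z(q),t(s)) \neq 0$ for small $s>0$, so the parametrization
by $(z,s)$ is an immersion there, and Lemma \ref{lemma:interior} applies. Points
where $H^o$ is real analytic are tame. Therefore the set $B_1$ of points that are
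not tame is closed in $H^o$ and is a union of leaves. By (a),
$\overline{B_1} \cap M \subset S$.

We now examine $H$ near $p \in S \setminus A$, in the coordinates of Lemma
\ref{lemma:normal}. Put $u = \Re w$. By (a), near a point of $M$ with
$\tau \neq 0$, the hypersurface $H$ lies in the union of the graphs $w = F(z,s)$,
with $s$ real and close to $\tau$. It follows that $T_pH = \{\Im w = 0\}$. So $H$ is
a graph over one of the two regions
\[
\pm \bigl(u - \Re F(z,\tau(z))\bigr) \geq 0 .
\]
Let $z$ and real $s \neq 0$ be small, with $s\tau(z) \geq 0$ if $m$ is even.
Suppose $(z,\Re F(z,s))$ is interior to the region. Move $z$ so that $\tau(z)$ runs
monotonically to $s$. The function $\Re F(z,\cdot)$ is strictly monotone on each
side of $0$, so the point remains interior until $\tau(z) = s$. By (a) and (b), the
point $(z,F(z,s))$ lies in $H$, on a leaf that reaches $M^*$. By Lemma
\ref{lemma:interior}, $H$ is real analytic there. This leaves three cases near $p$.

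If $m$ is odd, then $H^o$ is real analytic where $u \neq 0$. The remaining points
lie in $\{w=0\}$, and the parametrization $F$ shows that they are tame.

If $m$ is even and the sign is $+$, then $u > 0$ on $H^o$, and $H^o$ is real
analytic.

If $m$ is even and the sign is $-$, then $H^o$ is real analytic where $u > 0$.
Letting $s \to 0$ shows that $H \cap \{u=0\} = \{w = 0\}$, and that
$\{w=0\} \setminus M$ is tame on the side $u \geq 0$. Trajectories cannot cross
$\{w = 0\}$, and $M \subset \{u \geq 0\}$. So the part $u \leq 0$ of $H$ is a union
of plaques $w = \psi(z,t)$, $t \leq 0$, over a fixed polydisc. If some point of
$\{w = 0\} \setminus M$ close to $p$ is tame, then Lemma \ref{lemma:bern}, applied
to $\psi$, shows that all points of $H^o$ near $p$ are tame. Otherwise
$\{w = 0\} \subset \overline{B_1}$ near $p$.

Thus each point of $\overline{B_1} \setminus A$ lies on a complex hypersurface in
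$\overline{B_1}$. Lemma \ref{lemma:max}, applied to $\overline{B_1} \cup A$, shows
that $B_1$ is empty. Consequently $B \cap H^o$ is locally a single plaque, and near
each $p \in S \setminus A$ it lies in $\{w = 0\}$.

Remove from $B \cap H^o$ every leaf that contains one of the sets
$\{w = 0,\ \pm\tau > 0\}$ near a point of $S \setminus A$. There are at most two
such leaves for each component of $S \setminus A$, and none if
$\dim S \leq 2n-2 = 2N-4$. The remaining set $B_2$ is a union of leaves, is closed
in $H^o$, and satisfies $\overline{B_2} \cap M \subset A$. By Lemma
\ref{lemma:max} it is empty.

Finally, tameness shows that $H^o$ is locally subanalytic. A $C^\infty$
submanifold of a subanalytic set of the same dimension is real analytic
\cite[Theorem 2.1]{Lebl}. So $H^o$ is real analytic if it is $C^\infty$.
\end{proof}

\section{Submanifolds with singularities} \label{section:sing}

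Since Theorem \ref{localthm} is local, we may allow an exceptional set. The
following strengthens \cite[Theorem 5.1]{Lebl}, where the hull of the union of
the exceptional set and the CR singular set has to be removed.

\begin{thm}
Let $A \subset K$ be compact subsets of a Stein manifold $X$. Suppose
$H = K \setminus A$ is a $C^\infty$ CR submanifold with boundary, of constant Levi
nullity $n \geq 2$. Suppose $\partial H$ is a real analytic submanifold contained
in a compact real analytic subvariety of $X$. Then $H$ is real analytic at every
point of $H \setminus \hat{A}$. If $A$ has zero $(2n-1)$-dimensional Hausdorff
measure, then $H$ is real analytic at all of its points.
\end{thm}

\begin{proof}
The boundary contains no complex curve, so Theorem \ref{localthm} applies. Now
use Lemma \ref{lemma:max} for the compact set $B \cup A$.
\end{proof}

\section{Examples} \label{section:examples}

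Example \ref{ex:spheres} shows that uniqueness can fail when $H$ is not
Levi-flat. The other three show that the hypotheses of Corollary \ref{flatcor}
are needed for analyticity.

\begin{example} \label{ex:spheres}
The manifold $\{\norm{z} = \norm{w} = 1\} \subset \C^n \times \C^n$ bounds both
$\{\norm{z} = 1,\ \norm{w} \leq 1\}$ and $\{\norm{z} \leq 1,\ \norm{w} = 1\}$. Both
have Levi nullity $n$.
\end{example}

\begin{example} \label{ex:dimtwo}
We construct a compact $C^\infty$ Levi-flat hypersurface in $\C^2$ whose boundary
is totally real and real algebraic, but whose interior is not real analytic.

The function $W = \zeta + 1/\zeta$ maps $\{\abs{\zeta} > 1\}$ conformally onto
$\C \setminus [-2,2]$. Let $\gamma_\pm$ be the preimages under this map of the
lines $\Im W = \pm 1$. Let $D$ be the simply connected domain between them, which
contains the closed unit disc. Map $D$ conformally onto a horizontal strip so that
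the imaginary part $y$ of the map equals $\pm 1$ on $\gamma_\pm$. Then $y$ is
harmonic near $\overline{D} \subset \C$ and has no critical points there. Let $H$ be
the closure in $\C \times \mathbb{P}^1$ of
\[
\{(z,\zeta) \in \C \times \overline{D} \mid \log\abs{z} = y(\zeta)\}.
\]
Where $\zeta \neq \infty$, this is a real analytic Levi-flat hypersurface with
boundary.

Put $v = \Im W - y$. It is harmonic on $D \setminus \{0\}$ and unbounded near $0$,
so it vanishes on no open set. On the half strips $\abs{\Re W} > 2$,
$\abs{\Im W} \leq 1$, it is bounded and zero on the horizontal edges. By reflection
and Fourier expansion in $\Im W$, it extends to $\abs{\Re W} > 2$ and decays
exponentially with all derivatives as $\abs{\Re W} \to \infty$. Multiply it by a
compactly supported smooth function of $\Im W$ that equals 1 on $[-2,2]$. The result
is a $C^\infty$ function $\tilde{v}$ of $w = 1/W$ near $w=0$, vanishing to infinite
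order at $0$. Near $\zeta = \infty$ the set $H$ is given by
\[
\Im w + \abs{w}^2 \bigl(\log\abs{z} + \tilde{v}(w)\bigr) = 0, \qquad
-1 \leq \log\abs{z} \leq 1 .
\]
Hence $H$ is a compact $C^\infty$ Levi-flat hypersurface. Its boundary consists of
the two disjoint tori
$\{\abs{z} = e^{\pm 1}\} \times (\gamma_\pm \cup \{\infty\})$, which are totally real
and real algebraic. Along $w = 0$ it has contact of infinite order with the real
analytic hypersurface $\Im w + \abs{w}^2 \log\abs{z} = 0$, but shares no open set
with it. So $H$ is not real analytic at any point with $w = 0$. A M\"obius
transformation in $\zeta$ moves $H$ into $\C^2$.
\end{example}

\begin{example} \label{ex:finite}
Let $k \geq 2$ and $\kappa(s) = s^3 + i s^{3k+1}$. The curve $\kappa(\R)$ is of class
$C^k$, but not $C^{k+1}$ at $0$. Put
\[
H = \bigl\{ (z,\kappa(s)) \bigm| (z,s) \in \C^{N-1} \times \R,\
\norm{z}^2 + (s-\tfrac12)^2 \leq 1 \bigr\}.
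\]
Near $s = 0$ the sphere is the graph of
$\tau(z) = \frac12 - (1-\norm{z}^2)^{1/2}$. There $M$ is the real analytic graph
$w = \kappa(\tau(z))$, and $H$ is the part $\Re w \geq \tau(z)^3$ of
$\C^{N-1} \times \kappa(\R)$. Elsewhere $\kappa$ is an immersion. So $H$ is a compact
$C^k$ Levi-flat hypersurface bounded by a real analytic sphere, and it is not real
analytic along the leaf $w = 0$. The CR singular set has dimension $2N-3$, so the
bound in Theorem \ref{ctwothm} is sharp.
\end{example}

\begin{example} \label{ex:nonstein}
Let $\gamma \subset \C$ be a smooth Jordan curve that contains $[-2,2]$ and is not
real analytic. From $\mathbb{P}^{N-1} \times \gamma$ remove the ball
$\{\norm{z}^2 + s^2 < 1\}$, where $z$ is an affine coordinate and $s \in [-2,2]$. What
remains is a compact $C^\infty$ Levi-flat hypersurface in
$\mathbb{P}^{N-1} \times \C$. Its boundary is a round sphere, and it is not real
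analytic.
\end{example}

\begin{thebibliography}{99}

\bibitem{Bedford} E. Bedford, \emph{Levi flat hypersurfaces in $\C^2$ with
prescribed boundary: stability}, Ann. Scuola Norm. Sup. Pisa (4) \textbf{9}
(1982), 529--570.

\bibitem{BM} E. Bierstone and P. Milman, \emph{Semianalytic and subanalytic
sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.

\bibitem{CC} J. Chaumat and A.-M. Chollet, \emph{On composite formal power
series}, Trans. Amer. Math. Soc. \textbf{353} (2001), 1691--1703.

\bibitem{DF} K. Diederich and J. E. Fornaess, \emph{Pseudoconvex domains with
real-analytic boundary}, Ann. of Math. \textbf{107} (1978), 371--384.

\bibitem{DTZ} P. Dolbeault, G. Tomassini and D. Zaitsev, \emph{On Levi-flat
hypersurfaces with prescribed boundary}, Pure Appl. Math. Q. \textbf{6} (2010),
725--753.

\bibitem{EH} P. Eakin and G. Harris, \emph{When $\Phi(f)$ convergent implies $f$
is convergent}, Math. Ann. \textbf{229} (1977), 201--210.

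\bibitem{FH} H. Fang and X. Huang, \emph{Flattening a non-degenerate CR singular
point of real codimension two}, Geom. Funct. Anal. \textbf{28} (2018), 289--333.

\bibitem{FHYZ} H. Fang, X. Huang, W. Yin and Z. Zhou, \emph{Bounding smooth
Levi-flat hypersurfaces in a Stein manifold}, arXiv:2409.08470.

\bibitem{Freeman} M. Freeman, \emph{Local complex foliation of real
submanifolds}, Math. Ann. \textbf{209} (1974), 1--30.

\bibitem{Gab} A. M. Gabrielov, \emph{Formal relations between analytic
functions}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{37} (1973), 1056--1090.

\bibitem{HT} N. Hanges and F. Treves, \emph{Propagation of holomorphic
extendability of CR functions}, Math. Ann. \textbf{263} (1983), 157--177.

\bibitem{HY} X. Huang and W. Yin, \emph{Flattening of CR singular points and
analyticity of the local hull of holomorphy I, II}, Math. Ann. \textbf{365}
(2016), 381--399; Adv. Math. \textbf{308} (2017), 1009--1073.

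\bibitem{Lebl:ext} J. Lebl, \emph{Extension of Levi-flat hypersurfaces past CR
boundaries}, Indiana Univ. Math. J. \textbf{57} (2008), 699--716.

\bibitem{Lebl} J. Lebl, \emph{Levi-flat hypersurfaces with real analytic
boundary}, Trans. Amer. Math. Soc. \textbf{362} (2010), 6367--6380;
arXiv:0710.3801.

\bibitem{LNR} J. Lebl, A. Noell and S. Ravisankar, \emph{On the Levi-flat Plateau
problem}, Complex Anal. Synerg. \textbf{6} (2020); arXiv:1809.01276.

\bibitem{Malgrange} B. Malgrange, \emph{Ideals of differentiable functions},
Oxford University Press, 1966.

\bibitem{MT} R. Moussu and J.-C. Tougeron, \emph{Fonctions compos\'ees analytiques
et diff\'erentiables}, C. R. Acad. Sci. Paris S\'er. A \textbf{282} (1976),
1237--1240.

\bibitem{Shiffman} B. Shiffman, \emph{On the removal of singularities of analytic
sets}, Michigan Math. J. \textbf{15} (1968), 111--120.

\bibitem{Siciak} J. Siciak, \emph{Separately analytic functions and envelopes of
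holomorphy of some lower dimensional subsets of $\C^n$}, Ann. Polon. Math.
\textbf{22} (1969), 145--171.

\bibitem{Stout} E. L. Stout, \emph{Polynomial convexity}, Birkh\"auser, 2007.

\end{thebibliography}

\end{document}
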